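\documentclass{llncs}

\usepackage{amssymb,amsmath,tikz}
\newcommand{\NP}{{\sf NP}}
\newcommand{\dist}{{\rm dist}}

\begin{document}
\title{Recognizing Cubes and Higher Powers of\\ Series-Parallel Graphs is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph $H$ is an $r$-th root of a graph $G$ on the same vertex set if the edges of $G$ are exactly the pairs of vertices at distance at most~$r$ in~$H$. Kearney and Corneil showed in 1998 that $r$-th powers of trees can be recognized in polynomial time. We prove that for $r\geq 3$ this result extends to no larger treewidth, unless ${\sf P}=\NP$: for all fixed $r\geq 3$ and $t\geq 2$, it is \NP-complete to decide whether a graph has an $r$-th root of treewidth at most~$t$. In particular, recognizing cubes of series-parallel graphs is \NP-complete. For $r\geq 5$ one extra vertex already causes hardness. In that case it is \NP-hard to distinguish graphs with no $r$-th root from $r$-th powers of graphs that are one vertex deletion away from a forest.
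\end{abstract}

\section{Introduction}\label{s-intro}

Powers and roots are classical notions of graph theory. The {\it $r$-th power} $H^r$ of a graph $H=(V_H,E_H)$ has vertex set $V_H$ and an edge between every two distinct vertices whose distance in $H$ is at most~$r$. If $G=H^r$, then $H$ is an {\it $r$-th root} of~$G$. Second and third powers are called {\it squares} and {\it cubes}. For a fixed integer $r$, the {\sc $r$-Root} problem asks whether a given graph has an $r$-th root. For a graph class ${\cal H}$, the {\sc ${\cal H}$-$r$-Root} problem asks for an $r$-th root that belongs to~${\cal H}$. The {\sc $r$-Root} problem is \NP-complete, as shown by Motwani and Sudan~\cite{MS94} for $r=2$, by Lau~\cite{Lau06} for $r=3$, and by Le and Nguyen~\cite{LN09} for all larger~$r$.

\subsection{Existing Results}\label{s-existing}

The best understood roots are trees. Lin and Skiena~\cite{LS95} recognized squares of trees in linear time. Kearney and Corneil~\cite{KC98} gave a polynomial-time algorithm for arbitrary powers of trees, and Chang, Ko and Lu~\cite{CKL15} made the running time linear. This leads to the following question.

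\begin{quote}
For which $r$ and $t$ can $r$-th powers of graphs of treewidth at most $t$ be recognized in polynomial time?
\end{quote}

For squares, polynomial-time algorithms are known for several classes of treewidth~$2$. Golovach, Kratsch, Paulusma and Stewart~\cite{GKPS18} gave one for cactus roots. Golovach, Heggernes, Kratsch, Lima and Paulusma~\cite{GHKLP19} did so for outerplanar roots and for roots of pathwidth at most~$2$. They also asked whether squares of every sparse class are easy to recognize. Dvo\v{r}\'ak, Lahiri and Moore~\cite{DLM22} answered this in the negative by proving \NP-completeness for roots that become planar after deleting six vertices.

Less is known for $r\geq 3$. Lau and Corneil~\cite{LC04} recognized powers of proper interval graphs in polynomial time, whereas the problem is \NP-complete for bipartite roots~\cite{Lau06,LN09}. Adamaszek and Adamaszek~\cite{AA10} extended the tractability of trees to roots of girth at least $2r+3$, and they proved \NP-completeness for roots of girth at least $r+1$. To our knowledge, the question above had not been answered for any pair $r\geq 3$, $t\geq 2$.

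\subsection{Our Results}\label{s-our}

We answer the question for all $r\geq 3$ by showing that the problem is \NP-complete for every $t\geq 2$ (Theorem~\ref{t-main}). Thus hardness starts with {\it series-parallel} graphs, by which we mean graphs of treewidth at most~$2$.

For $r\geq 5$ we get even closer to trees. In the notation of Cai~\cite{Cai03}, a {\it forest$+kv$} graph is one from which a forest can be obtained by deleting at most $k$ vertices. We prove that {\sc ${\cal H}$-$r$-Root} is \NP-hard for $r\geq 5$ whenever ${\cal H}$ contains all forest$+1v$ graphs. For $r\in\{3,4\}$ the same holds with forest$+2v$ graphs (Theorem~\ref{t-forest}). As in~\cite{DLM22}, the class ${\cal H}$ can be enlarged freely because our no-instances have no root at all.

The usual reductions for root problems, such as those of~\cite{AA10,DLM22}, place the incidence graph of a hypergraph inside the root. Such roots have unbounded treewidth, so we reduce from packing problems instead. Our graphs have two special vertices $a$ and $b$. Distances to $a$ and $b$ are fixed by the tail gadget of Motwani and Sudan~\cite{MS94}, in the stronger form found by Adamaszek and Adamaszek~\cite{AA10}. Most edges of the power are then explained by short paths through $a$ or~$b$. The remaining edges divide the vertices into groups, which play the roles of items and bins. Every root has to match certain vertices of an item to distinct vertices of one bin. The main difficulty is to arrange that the power does not reveal which bin this is.

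We set up this framework in Section~\ref{s-exposed}. In Section~\ref{s-forest} we use it to encode bin packing. This leaves open only the cases $t=2$, $r\in\{3,4\}$, which we settle in Section~\ref{s-sp} by a reduction from Latin square completion. Section~\ref{s-con} contains some open questions.

\section{Preliminaries}\label{s-pre}

All graphs are finite, simple and undirected; see~\cite{Diestel} for standard notions, including minors, treewidth and pathwidth. We write $[n]=\{1,\ldots,n\}$. For a graph $G$, we let $N_G(u)$ be the set of neighbours of a vertex $u$ and $G[U]$ the subgraph induced by a set~$U$. The {\it distance} $\dist_G(u,v)$ is the length of a shortest path from $u$ to $v$, or $\infty$ if there is no such path. Adding an {\it ear} on an edge $uv$ means adding a path from $u$ to $v$ whose inner vertices are new.

We use the following standard facts. A graph has treewidth at most~$2$ if and only if it has no $K_4$ minor. This property is preserved by deleting an edge, by adding a vertex of degree~$1$, and by adding an ear on an edge. Deleting a vertex lowers the treewidth and the pathwidth by at most~$1$. In particular, forest$+kv$ graphs have treewidth at most $k+1$.

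Our reductions start from two classical problems. The first contains the strongly \NP-complete problem {\sc $3$-Partition} as a special case.

\begin{lemma}[\cite{GJ79}]\label{l-bin}
Let positive integers $s_1,\ldots,s_n,m,L$ with $s_1+\dots+s_n=mL$ be given in unary. It is \NP-complete to decide whether there is a \emph{packing}, that is, a map $\pi\colon[n]\to[m]$ with $\sum_{\pi(i)=j}s_i\leq L$ for every $j\in[m]$.
\end{lemma}

\begin{lemma}[\cite{Colbourn84}]\label{l-latin}
It is \NP-complete to decide whether a partially filled $n\times n$ array can be completed to a Latin square, that is, to an array in which each of $n$ symbols occurs exactly once in every row and in every column.
\end{lemma}

\section{Exposed Pairs}\label{s-exposed}

From now on $r\geq 3$ is fixed. In this section we describe the common form of the graphs in our reductions. We then prove one lemma for analysing their roots and one for constructing them.

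\begin{definition}\label{d-blue}
Let $U$ be a finite set, and let $h$ and $g$ be maps from $U$ to the positive integers, each of which attains all values in $[r-1]$. A pair $uv$ of distinct elements of $U$ is \emph{exposed} if
\[h(u)+h(v)>r\quad\text{and}\quad g(u)+g(v)>r.\]
If $F$ is a set of exposed pairs, then $(U,h,g,F)$ is a \emph{blueprint}. We call $(h(u),g(u))$ the \emph{profile} of~$u$.
\end{definition}

The {\it graph of the blueprint} is defined as follows. Its vertex set consists of $U$ and two {\it tails} $T_a=\{a_0,\ldots,a_r\}$ and $T_b=\{b_0,\ldots,b_r\}$. We write $a=a_0$ and $b=b_0$. We give $a_i$ the profile $(i,r+i)$ and $b_i$ the profile $(r+i,i)$. Two distinct vertices $u,v$ are adjacent if and only if at least one of the following holds:
\begin{itemize}
\item $h(u)+h(v)\leq r$ or $g(u)+g(v)\leq r$;
\item $u$ and $v$ belong to the same tail;
\item $uv\in F$.
\end{itemize}

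Let $h^*=\min\{h,r+1\}$ and $g^*=\min\{g,r+1\}$. Statement~i) of the next lemma is an instance of the tail lemma of~\cite{AA10}; we include its short proof.

\begin{lemma}\label{l-tail}
Let $G$ be the graph of a blueprint $(U,h,g,F)$, and let $H$ be an $r$-th root of $G$. Then the following statements hold, and they also hold with $b,g$ in place of $a,h$.
\begin{itemize}
\item[i)] We have $\min\{\dist_H(a,u),r+1\}=h^*(u)$ for all $u\in U$. In particular, $h^*$ changes by at most $1$ along every edge of $H[U]$.
\item[ii)] If $u\in U$ and $h(u)\leq r$, then the inner vertices of every shortest path from $a$ to $u$ in $H$ lie in $U$ and have $h$-values $1,\ldots,h(u)-1$, in this order.
\item[iii)] An exposed pair $uv$ satisfies $\dist_H(u,v)\leq r$ if and only if $uv\in F$. In that case every path of length at most $r$ from $u$ to $v$ in $H$ lies in $H[U]$.
\end{itemize}
\end{lemma}

\begin{proof}
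We have $N_G(a_r)=T_a\setminus\{a_r\}$. As $ab\in E_G$, the vertex $b$ is at finite distance from $a_r$ in $H$, and this distance exceeds $r$. Hence, for each $\ell\in\{0,\ldots,r\}$, exactly one vertex $u_\ell$ is at distance $\ell$ from $a_r$, and $T_a=\{u_0,\ldots,u_r\}$. So $T_a$ induces the path $u_0\cdots u_r$ in $H$, and only $u_r$ has neighbours outside it. It follows that
\[N_G(u_\ell)\setminus T_a=\{v\notin T_a\mid \dist_H(u_r,v)\leq \ell\},\]
and these sets grow with $\ell$. On the other hand, the definition of $G$ gives
\[N_G(a_{r-\ell})\setminus T_a=\{v\notin T_a\mid h(v)\leq \ell\}.\]
The latter sets grow strictly with $\ell$, because $h$ attains $1,\ldots,r-1$ on $U$ and $h(b)=r$. Therefore $u_\ell=a_{r-\ell}$ for all $\ell$, and comparing the two equations proves~i).

The same comparison shows that the vertices of $T_b$ are at distance at least $r$ from~$a$. Moreover, no path from $a$ to a vertex of $U$ meets $T_a\setminus\{a\}$. Together with~i), this gives~ii).

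The first part of iii) holds by the definition of $G$. A path from $u$ to $v$ that leaves $U$ passes through $a$ or $b$. By~i) and its analogue for $b$, its length is at least $\min\{h^*(u)+h^*(v),\,g^*(u)+g^*(v)\}>r$.\qed
\end{proof}

Let $K$ be a graph with vertex set $U$. We obtain $K^+$ from $K$ by adding the paths $a_0\cdots a_r$ and $b_0\cdots b_r$, joining $a$ to every $u\in U$ with $h(u)=1$, and joining $b$ to every $u\in U$ with $g(u)=1$.

\begin{lemma}\label{l-realize}
Let $G$ be the graph of a blueprint $(U,h,g,F)$, and let $K$ be a graph on $U$ with the following two properties:
\begin{itemize}
\item[a)] each of the maps $h$ and $g$ changes by at most $1$ along every edge of $K^+$, and every vertex of $K^+$ where this map is positive has a neighbour where it is smaller;
\item[b)] an exposed pair $uv$ satisfies $\dist_K(u,v)\leq r$ if and only if $uv\in F$.
\end{itemize}
Then $K^+$ is an $r$-th root of $G$.
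\end{lemma}

\begin{proof}
By a), the maps $h$ and $g$ are the distances in $K^+$ from $a$ and $b$, respectively. Two vertices of the same tail are at distance at most~$r$. For any other pair $uv$, a shortest path in $K^+$ contains $a$, contains $b$, or lies in $K$. Its length is therefore the minimum of $h(u)+h(v)$, $g(u)+g(v)$ and, if $u,v\in U$, also $\dist_K(u,v)$. By~b), this minimum is at most $r$ exactly when $uv\in E_G$.\qed
\end{proof}

\section{Roots That Are Almost Forests}\label{s-forest}

In this section we encode an instance $I=(s_1,\ldots,s_n,m,L)$ of the packing problem of Lemma~\ref{l-bin}. We call the elements of $[n]$ {\it items} and those of $[m]$ {\it bins}. Let $D=\lfloor r/2\rfloor+1$. Let $c=1$ if $r\in\{3,4\}$ and $c=2$ if $r\geq 5$. Then
\[c<D,\qquad c+D\leq r,\qquad 2D-2\leq r<2D,\]
and $c<D-1$ if $r$ is even. The set $U$ consists of the following vertices:
\begin{itemize}
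\item for each item $i$ and each $\ell\in[r-c]$, a vertex $v^i_\ell$ with profile $(\ell,r-\ell)$;
\item for each bin $j$, a vertex $z_j$ with profile $(r+1-c,1)$;
\item for each $\ell\in[D]$, a set $X_\ell$ of $mL$ vertices with profile $(\ell,r+\ell-1)$.
\end{itemize}
Put $X=X_1\cup\dots\cup X_D$, and note that $u\in U$ belongs to $X$ if and only if $g(u)\geq r$. We split $X_c$ into sets $Y_1,\ldots,Y_m$ of size $L$. For $\ell>c$ we name the vertices of $X_\ell$ as $x^{i,p}_\ell$, where $i\in[n]$ and $p\in[s_i]$. The set $F$ consists of the following exposed pairs:
\begin{itemize}
\item[(A1)] $yz_j$ for all $j$ and all $y\in Y_j$;
\item[(A2)] $x^{i,p}_\ell v^i_{r+1-\ell}$ for all $i,p$ and all $\ell$ with $c<\ell\leq D$;
\item[(A3)] if $r$ is even, $x^{i,p}_{D-1}x^{i,p}_D$ for all $i,p$.
\end{itemize}
Let $G_I$ be the graph of this blueprint. We first turn a packing into a root.

\begin{lemma}\label{l-forest-yes}
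If $I$ has a packing, then $G_I$ has an $r$-th root of pathwidth at most~$5$ that is forest$+1v$ if $r\geq 5$ and forest$+2v$ otherwise.
\end{lemma}

\begin{proof}
Let $\pi$ be a packing. The sizes add up to $mL$, so every bin is filled exactly. Hence we can name the vertices of $X_c$ as $x^{i,p}_c$ so that $x^{i,p}_c\in Y_{\pi(i)}$. If $c=2$, we also name the vertices of $X_1$ as $x^{i,p}_1$, arbitrarily. Let $K$ be the union of the paths
\[S_i=v^i_1\cdots v^i_{r-c}\,z_{\pi(i)}\qquad\text{and}\qquad v^i_1\,x^{i,p}_1\cdots x^{i,p}_D\qquad(i\in[n],\ p\in[s_i]).\]
This is a forest with one tree for each bin. We verify the conditions of Lemma~\ref{l-realize}.

Inspecting the profiles shows that $h$ and $g$ change by at most~$1$ along each edge of~$K^+$. The map $h$ decreases when we follow $S_i$ backwards to $v^i_1$, or $x^{i,p}_D\cdots x^{i,p}_1$, and then step to~$a$. The map $g$ decreases along $x^{i,p}_D\cdots x^{i,p}_1v^i_1$ and then along $S_i$ until we reach a neighbour of~$b$. Finally, $a$ has a neighbour with $g=r-1$, and $b$ has a neighbour with $h=r-1$. So a) holds.

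For b) we distinguish three kinds of pairs.

{\it No vertex in $X$.} The four profile entries of an exposed pair add up to at least $2r+2$. The entries of $v^i_\ell$ add up to $r$, and those of $z_j$ to at most $r+1$. Also $g(z_j)+g(z_{j'})=2$. Hence no such pair is exposed.

{\it Both vertices in $X$.} Let $x^{i,p}_\ell x^{i',p'}_{\ell'}$ be exposed, so $\ell+\ell'>r$. If $(i,p)\neq(i',p')$, then the distance in $K$ is at least $\ell+\ell'>r$, and the pair is not in~$F$. Otherwise $\ell\neq\ell'$, which forces $r$ to be even and $\{\ell,\ell'\}=\{D-1,D\}$. These are the pairs of (A3), and they are edges of $K$.

{\it One vertex in $X$.} Let $x=x^{i,p}_\ell$ and $u\notin X$ form an exposed pair. Then
\[\dist_K(x,u)=\ell+\dist_K(v^i_1,u)\geq \ell+h(u)-1\geq r.\]
The first inequality is tight exactly when $u$ lies on $S_i$. The second is tight exactly when $h(u)=r+1-\ell$. So the distance is at most $r$ exactly for the pairs of (A1) and~(A2).

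Thus $K^+$ is an $r$-th root of $G_I$. The graph $K^+-\{a,b\}$ is a forest. If $c=2$, then $b$ has only one neighbour in each tree of $K$, so $K^+-a$ is already a forest. If we delete $z_j$ from its tree in $K$, and then the vertex $v^i_1$ from each resulting component, only paths remain. Hence $K$ has pathwidth at most~$3$, and $K^+$ has pathwidth at most~$5$.\qed
\end{proof}

The converse needs no assumption on the root.

\begin{lemma}\label{l-forest-no}
If $G_I$ has an $r$-th root, then $I$ has a packing.
\end{lemma}

\begin{proof}
Let $H$ be an $r$-th root of $G_I$. We use Lemma~\ref{l-tail} throughout. For each $x\in X_D$, fix a shortest path $au_1\cdots u_D$ from $a$ to $x=u_D$ in $H$. Then $u_\ell\in U$ and $h(u_\ell)=\ell$. If $\ell\geq 2$ and $u_\ell\in X$, then $g^*(u_\ell)=r+1$, so $g(u_{\ell-1})\geq r$ and $u_{\ell-1}\in X$. Hence $u_\ell\in X_\ell$ for all~$\ell$. Put $y(x)=u_c\in X_c$.

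\medskip
\noindent
{\bf Claim A.} {\it The vertices $y(x)$, $x\in X_D$, are pairwise distinct.}

\medskip
\noindent
If $y(x)=y(x')$ for $x\neq x'$, then $\dist_H(x,x')\leq 2(D-c)\leq r$. This is impossible, as $xx'$ is an exposed pair outside $F$. So Claim~A holds.

\medskip
\noindent
For an item $i$, write $w_i=v^i_{r+1-D}$.

\medskip
\noindent
{\bf Claim B.} {\it If $x=x^{i,p}_D$ and $y(x)\in Y_j$, then $\dist_H(y(x),w_i)=r-(D-c)$ and $\dist_H(w_i,z_j)=D-c$.}

\medskip
\noindent
By (A1), $\dist_H(y(x),z_j)\leq r$. The neighbour $u_{c+1}\in X_{c+1}$ of $y(x)$ forms with $z_j$ an exposed pair outside $F$, so it is at distance more than $r$ from $z_j$. Hence $\dist_H(y(x),z_j)=r$. Take a shortest path from $y(x)$ to $z_j$, and let $w\in U$ be its vertex at distance $D-c$ from $z_j$. Then
\begin{align*}
\dist_H(x,w)&\leq (D-c)+r-(D-c)=r,\\
h(w)&\geq (r+1-c)-(D-c)=r+1-D,\\
g^*(w)&\leq 1+D-c\leq r-1.
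\end{align*}
The third inequality gives $w\notin X$. The second, together with $g(x)>r$, shows that $xw$ is exposed. The first now yields $xw\in F$. The only pair of $F$ that joins $x$ to a vertex outside $X$ is $xw_i$. So $w=w_i$, which proves Claim~B.

\medskip
\noindent
For an item $i$, let $\pi(i)$ be the bin $j$ with $y(x^{i,1}_D)\in Y_j$. Let $p\in[s_i]$ and $y=y(x^{i,p}_D)$. Applying Claim~B to both $x^{i,p}_D$ and $x^{i,1}_D$, we obtain
\[\dist_H(y,z_j)\leq\dist_H(y,w_i)+\dist_H(w_i,z_j)=r.\]
As $yz_j$ is exposed, it belongs to $F$, and so $y\in Y_j$. By Claim~A we conclude that $\sum_{\pi(i)=j}s_i\leq|Y_j|=L$ for every bin $j$.\qed
\end{proof}

The graph $G_I$ can be built in polynomial time, since $I$ is given in unary. Lemmas~\ref{l-bin}, \ref{l-forest-yes} and~\ref{l-forest-no} therefore give our first theorem.

\begin{theorem}\label{t-forest}
Let $r\geq 3$. Let $k=1$ if $r\geq 5$ and $k=2$ otherwise. It is \NP-hard to distinguish $r$-th powers of forest$+kv$ graphs of pathwidth at most~$5$ from graphs with no $r$-th root. In particular, {\sc ${\cal H}$-$r$-Root} is \NP-hard for every class ${\cal H}$ that contains all forest$+kv$ graphs.
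\end{theorem}

\section{Series-Parallel Roots}\label{s-sp}

For $r\in\{3,4\}$, two items in one bin create a $K_4$ minor in the root of Lemma~\ref{l-forest-yes}. We avoid this by giving every bin two compartments, one near $a$ and one near~$b$, each of which holds a single item. This leads to the following problem.

\begin{description}
\item[{\sc Coupled Packing}]
\item[Input:] positive integers $s_i,s'_i$ for $i\in[N]$ (sizes) and $L_e,L'_e$ for $e\in[N]$ (capacities), all in unary, and a set $C\subseteq[N]$.
\item[Question:] are there permutations $\pi,\pi'$ of $[N]$ such that $s_i\leq L_{\pi(i)}$ and $s'_i\leq L'_{\pi'(i)}$ for all $i\in[N]$, and $\pi(i)=\pi'(i)$ for all $i\in C$?
\end{description}

\noindent
We again call the indices $e$ bins. An instance is {\it narrow} if $N\geq 3$ and every size is more than half of every capacity.

\begin{lemma}\label{l-coupled}
{\sc Coupled Packing} is \NP-hard on narrow instances.
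\end{lemma}

\begin{proof}
We use Lemma~\ref{l-latin}. Consider a partially filled array of order $n\geq 2$, with rows, columns and symbols numbered $0,\ldots,n-1$. An empty cell {\it allows} every symbol, and a filled cell allows only its entry.

For each cell $(\alpha,\beta)$ and each symbol $\sigma$ that it allows, we create a bin $e=(\alpha,\beta,\sigma)$ with
\[L_e=n\alpha+\sigma\qquad\text{and}\qquad L'_e=n\beta+n-1-\sigma.\]
For each empty cell $(\alpha,\beta)$, we create $n-1$ indices $i\in C$ with $s_i=n\alpha$ and $s'_i=n\beta$. We also create $n^2$ indices $i\notin C$, for which $s_i=s'_i$ runs through $0,\ldots,n^2-1$. There are as many indices as bins, and this number $N$ is at least~$4$. Adding $n^2$ to all sizes and capacities does not change the solutions, and it makes the numbers positive and the instance narrow. We may therefore argue with the original numbers.

Suppose that the array has a completion. If it has symbol $\sigma$ in cell $(\alpha,\beta)$, let $e=(\alpha,\beta,\sigma)$. Let $\pi$ send the index $i\notin C$ with $s_i=L_e$ to $e$, and let $\pi'$ send the index $i\notin C$ with $s'_i=L'_e$ to $e$. As no symbol is repeated in a row or column, this defines both maps exactly once on each index outside $C$. Each empty cell has $n-1$ bins left. We send its $n-1$ indices to these bins, in the same way under $\pi$ and $\pi'$. This is a solution.

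Conversely, let $\pi,\pi'$ be a solution. If row $\alpha$ has $d$ empty cells, then $\alpha$ occurs $n+(n-1)d$ times among the numbers $\lfloor s_i/n\rfloor$, and equally often among the numbers $\lfloor L_e/n\rfloor$. So all inequalities $\lfloor s_i/n\rfloor\leq\lfloor L_{\pi(i)}/n\rfloor$ are equalities. Counting by columns gives $\lfloor s'_i/n\rfloor=\lfloor L'_{\pi'(i)}/n\rfloor$ in the same way. Hence every index in $C$ is sent to a bin of its own cell. This leaves exactly one bin $(\alpha,\beta,\sigma_{\alpha\beta})$ for each cell, and both $\pi$ and $\pi'$ map the indices outside $C$ onto these bins. Their total capacity is
\[\sum_{\alpha,\beta}(n\alpha+n\beta+n-1)=n^2(n^2-1)=\sum_{i\notin C}(s_i+s'_i).\]
Thus $s_i=L_{\pi(i)}$ and $s'_i=L'_{\pi'(i)}$ for all $i\notin C$. So the numbers $n\alpha+\sigma_{\alpha\beta}$ are pairwise distinct, and so are the numbers $n\beta+n-1-\sigma_{\alpha\beta}$. This means that $(\sigma_{\alpha\beta})$ is a Latin square, and it extends the given array.\qed
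\end{proof}

Now let $r\in\{3,4\}$, and let $J$ be a narrow instance of {\sc Coupled Packing}. We represent one unit of size by a small tree, called a {\it token}, with a distinguished vertex $q$, called its {\it head}.
\begin{itemize}
\item For $r=3$, a {\it left token} consists of $q$ alone, with profile $(2,4)$.
\item For $r=4$, a {\it left token} consists of the path $qw_2f_1f_2f_3f_4$ and one further vertex $w_3$ adjacent to $w_2$. The head $q$ has profile $(2,5)$, and $w_\ell$ and $f_\ell$ have profile $(\ell,\ell+4)$. See Fig.~\ref{f-sp}~(ii).
\end{itemize}
A {\it right token} is the same tree with the two entries of every profile exchanged. The set $U$ consists of the following vertices:
\begin{itemize}
\item for each $i\in[N]$ and $\ell\in[r-1]$, a vertex $v^i_\ell$ with profile $(\ell,r-\ell)$;
\item for each $i\in[N]$, the vertices of $s_i$ left tokens and $s'_i$ right tokens, which we call the tokens of~$i$;
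\item for each $i\in C$, a vertex $z_i$ with profile $(r-1,r-1)$;
\item for each bin $e$, a set $Y_e$ of $L_e$ vertices with profile $(1,r)$ and a set $Y'_e$ of $L'_e$ vertices with profile $(r,1)$.
\end{itemize}
The set $F$ consists of the following exposed pairs:
\begin{itemize}
\item[(B1)] $yy'$ for every bin $e$ and all $y\in Y_e$, $y'\in Y'_e$;
\item[(B2)] $qv^i_{r-1}$ if $q$ is the head of a left token of $i$, and $qv^i_1$ if $q$ is the head of a right token of $i$;
\item[(B3)] $qz_i$ if $i\in C$ and $q$ is the head of a token of $i$;
\item[(B4)] if $r=4$, the pairs $z_iv^i_2$ for $i\in C$, and all exposed pairs inside a token except $qf_4$ and $w_3f_4$.
\end{itemize}
Let $G_J$ be the graph of this blueprint. Note that the construction treats left and right symmetrically.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,v/.style={circle,fill,inner sep=1.4pt}]
\node[v,label=left:$a$] (a) at (0,0) {};
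\node[v,label=below:$u_1$] (u1) at (1.6,0) {};
\node[v,label=below:$u_2$] (u2) at (3.2,0) {};
\node[v,label=right:$b$] (b) at (4.8,0) {};
\node[v,label=above:$z_i$] (z) at (2.4,0.7) {};
\node[v,label=left:$y$] (y1) at (0.8,0.7) {};
\node[v] (y2) at (0.8,-0.7) {};
\node[v,label=right:$y'$] (y3) at (4,0.7) {};
\node[v] (y4) at (4,-0.7) {};
\node[v,label=left:$q$] (q1) at (0.8,1.4) {};
\node[v] (q3) at (4,1.4) {};
\node[v] (q4) at (4,-1.4) {};
\draw (u1)--(u2)--(z)--(u1) (q1)--(y1)--(u1)--(y2) (q3)--(y3)--(u2)--(y4)--(q4);
\draw[dashed] (y1)--(a)--(y2) (a)--(u1) (y3)--(b)--(y4) (b)--(u2);
\node at (2.4,-1.8) {(i)};
\node[v,label=below:$q$] (q) at (6.8,0) {};
\node[v,label=below:$w_2$] (w2) at (7.6,0) {};
\node[v,label=above:$w_3$] (w3) at (7.6,0.8) {};
\node[v,label=below:$f_1$] (f1) at (8.4,0) {};
\node[v,label=below:$f_2$] (f2) at (9.2,0) {};
\node[v,label=below:$f_3$] (f3) at (10,0) {};
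\node[v,label=below:$f_4$] (f4) at (10.8,0) {};
\draw (q)--(w2)--(f1)--(f2)--(f3)--(f4) (w2)--(w3);
\node at (8.8,-1.8) {(ii)};
\end{tikzpicture}
\caption{(i) A component $K_e$ for $r=3$ with $L_e=L'_e=2$, holding an index $i\in C$ with $s_i=1$ and $s'_i=2$. The dashed edges belong to $K^+$ but not to $K$. (ii) A token for $r=4$.}\label{f-sp}
\end{figure}

\begin{lemma}\label{l-sp-yes}
If $J$ is a yes-instance, then $G_J$ has a series-parallel $r$-th root.
\end{lemma}

\begin{proof}
Let $\pi,\pi'$ be a solution. We define a graph $K$ on $U$ with one component $K_e$ for each bin $e$; see Fig.~\ref{f-sp}~(i). Let $i$ and $j$ be the indices with $\pi(i)=\pi'(j)=e$. If one of them is in $C$, then $i=j$. We start with the path
\[u_1u_2\cdots u_{r-1}=v^j_1v^i_2\cdots v^i_{r-1}.\]
We join all vertices of $Y_e$ to $u_1$ and all vertices of $Y'_e$ to $u_{r-1}$. We add the left tokens of $i$ and join their heads to distinct vertices of $Y_e$, one edge for each head. In the same way we attach the right tokens of $j$ to $Y'_e$. If $i\in C$, we join $z_i$ to $u_1$ and $u_2$ when $r=3$, and to $u_2$ only when $r=4$.

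The graph $K^+$ can be built from an auxiliary edge $ab$ as follows. The paths $au_1\cdots u_{r-1}b$ are ears on $ab$. The vertices of $Y_e$ and $Y'_e$ give ears on $au_1$ and $bu_{r-1}$, respectively. If $r=3$, then $z_i$ gives an ear on $u_1u_2$. If $r=4$, then a left token attached to $y$ gives the ear $yqw_2f_1a$ on $ya$, and right tokens are symmetric. All other vertices can be added one by one as vertices of degree~$1$, after which we delete $ab$. Hence $K^+$ is series-parallel.

Condition a) of Lemma~\ref{l-realize} is read off from the profiles. Every pair of $F$ lies within a component of $K$. So for b) it suffices to consider the exposed pairs within one component~$K_e$. There are three kinds.

{\it No vertex in a token.} A pair $u_\ell u_{\ell'}$ is not exposed, as its profile entries add up to~$2r$. A vertex of $Y_e$ needs a partner with $h\geq r$, which must lie in $Y'_e$, and vice versa. These are the pairs of (B1), and they are at distance~$r$. A pair $z_iu_\ell$ is exposed only if $r=4$ and $\ell=2$. It is then an edge of $K$ and occurs in (B4).

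{\it Both vertices in the same token.} Then $r=4$. The only pairs at distance more than~$4$ in a token are $qf_4$ and $w_3f_4$, in agreement with (B4).

{\it A vertex $x$ in a token and a vertex $u$ outside this token.} By symmetry, assume that this is a left token, with head $q$ attached to $y\in Y_e$. If $u=y$, then the pair is exposed only if $r=4$ and $x=f_4$. It is then at distance~$6$ and not in~$F$.

So let $u\neq y$. Every path in $K$ from $x$ to $u$ passes through $y$ and then $u_1$. As $h(u_1)=1$, condition~a) gives $h(u)\leq\dist_K(y,u)$. Moreover, $h(x)\leq\dist_K(x,y)$ if $x\neq q$, while $h(q)=\dist_K(q,y)+1$. Hence
\[\dist_K(x,u)\leq r<h(x)+h(u)\]
holds if and only if $x=q$ and $h(u)=\dist_K(y,u)=r-1$. The vertices $u$ with this property are $u_{r-1}=v^i_{r-1}$ and, if $i\in C$, the vertex $z_i$. This gives exactly the pairs of (B2) and~(B3).

By Lemma~\ref{l-realize}, $K^+$ is an $r$-th root of $G_J$.\qed
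\end{proof}

For the converse, we first show that tokens cannot share capacity. Let $Y$ be the union of the sets $Y_e$.

\begin{lemma}\label{l-private}
Let $H$ be an $r$-th root of $G_J$. Then the head $q$ of every left token has a neighbour $y(q)\in Y$ in $H$ that is adjacent in $H$ to the head of no other left token.
\end{lemma}

\begin{proof}
We use Lemma~\ref{l-tail} throughout. Let $q$ be the head of a left token of $i$. Every neighbour $u\in U$ of $q$ in $H$ has $h(u)\leq 3$ and $g(u)\geq r$. By the list of profiles,
\begin{equation}\label{e-nbr}
\text{every neighbour of $q$ in $H[U]$ lies in $Y$ or in a left token.}
\end{equation}
By (B2), $H[U]$ has a path of length at most $r$ from $q$ to $v^i_{r-1}$. As $g(v^i_{r-1})=1$, the second vertex of this path has $g\leq r$, so it is not in a left token. Thus $q$ has a neighbour in~$Y$.

If $r=3$, any such neighbour will do, since the heads of two left tokens form an exposed pair outside $F$.

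Let $r=4$. It suffices to find a neighbour $y\in Y$ of $q$ with $\dist_H(y,w_3)\leq 3$, where $w_3$ is in the token of $q$. Indeed, the head of any other left token forms with $w_3$ an exposed pair outside $F$, so it cannot be adjacent to such a vertex $y$.

The vertex $f_4$ forms an exposed pair with every other vertex of $U$. Hence its neighbours in $G_J[U]$ are exactly $f_1,f_2,f_3$ and $w_2$. A shortest path from $f_4$ to $a$ in $H$ therefore has the form $f_4f_3df_1a$, where $d\in\{f_2,w_2\}$. In particular,
\begin{equation}\label{e-three}
\dist_H(f_1,f_4)=3\quad\text{in every left token.}
\end{equation}
As $\dist_H(q,f_4)>4$, the head $q$ is adjacent in $H$ to none of $f_4,f_3,d,f_1$. Let $\bar d$ be the vertex of $\{f_2,w_2\}$ other than $d$.

Now consider the neighbour of $w_3$ on a shortest path from $w_3$ to $a$. It has $h=2$, so it forms an exposed pair with $w_3$, and hence it is one of $q,d,\bar d$. It is not $d$, because $\dist_H(w_3,f_4)>4$. So $w_3$ is adjacent in $H$ to $q$ or to $\bar d$.

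If $\dist_H(q,w_3)\leq 2$, then every neighbour of $q$ in $Y$ is as required. Otherwise $w_3$ is adjacent to $\bar d$, and $q$ is adjacent to neither $w_3$ nor $\bar d$. Then $q$ has no neighbour in its own token. As $qw_3\in F$, there is a path of length at most~$4$ from $q$ to $w_3$ in $H[U]$. Let $y$ be its second vertex, so that $\dist_H(y,w_3)\leq 3$.

Suppose that $y\notin Y$. By~\eqref{e-nbr}, $y$ lies in another left token. Then $yw_3\notin F$, so this pair is not exposed, and thus $h(y)=1$. So $y$ is the vertex $f_1$ of the other token. By~\eqref{e-three}, $q$ is at distance at most~$4$ from the vertex $f_4$ of that token. This is a contradiction, as these two vertices form an exposed pair outside $F$. Hence $y\in Y$.\qed
\end{proof}

\begin{lemma}\label{l-sp-no}
If $G_J$ has a series-parallel $r$-th root, then $J$ is a yes-instance.
\end{lemma}

\begin{proof}
Let $H$ be such a root. By Lemma~\ref{l-tail}~iii), the two vertices of any pair of $F$ lie in the same component of $H[U]$. In particular, by (B1), each set $Y_e\cup Y'_e$ lies in one component $Q_e$ of $H[U]$.

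We claim that the components $Q_e$ are pairwise distinct. For each bin $e$, choose $y_e\in Y_e$, $y'_e\in Y'_e$ and a path $P_e$ of length at most $r$ between them in $H[U]$. If $P_{e_1}$ and $P_{e_2}$ had a common vertex for some $e_1\neq e_2$, then
\[\dist_H(y_{e_1},y'_{e_2})+\dist_H(y_{e_2},y'_{e_1})\leq 2r.\]
This is impossible, since both pairs are exposed and outside $F$. So the paths $P_e$ are pairwise disjoint. Each of them contains a neighbour of $a$ and a neighbour of~$b$.

Suppose that two of these paths lie in the same component of $H[U]$. Then $H[U]$ has a path $R$ that joins two distinct paths $P_{e_1}$ and $P_{e_2}$ and has no inner vertex on any $P_e$. As $N\geq 3$, there is a third bin $e_3$. The four sets
\[V_{P_{e_1}}\cup(V_R\setminus V_{P_{e_2}}),\qquad V_{P_{e_2}},\qquad V_{P_{e_3}}\cup\{a\},\qquad \{b\}\]
are disjoint and induce connected subgraphs of $H$, and every two of them are joined by an edge. So $H$ has a $K_4$ minor. This contradiction proves the claim.

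Let $i\in[N]$. By (B2), the heads $q$ of the $s_i\geq 1$ left tokens of $i$ lie in one component of $H[U]$. This component also contains the vertices $y(q)$ of Lemma~\ref{l-private}. By the claim, it equals $Q_e$ for a unique bin $e$, and all these vertices $y(q)$ lie in~$Y_e$. Put $\pi(i)=e$. Distinct heads have distinct vertices $y(q)$, so $\sum_{\pi(i)=e}s_i\leq L_e$ for every bin $e$. As $J$ is narrow, $\pi$ is injective. It is thus a permutation with $s_i\leq L_{\pi(i)}$ for all $i$.

By symmetry, there is a permutation $\pi'$ with $s'_i\leq L'_{\pi'(i)}$ such that the heads of the right tokens of $i$ lie in $Q_{\pi'(i)}$. If $i\in C$, then by (B3) the vertex $z_i$ lies in both $Q_{\pi(i)}$ and $Q_{\pi'(i)}$. Hence $\pi(i)=\pi'(i)$.\qed
\end{proof}

Combining the two reductions gives our main result.

\begin{theorem}\label{t-main}
Let $r\geq 3$ and $t\geq 1$ be fixed. Deciding whether a graph has an $r$-th root of treewidth at most $t$ is polynomial-time solvable if $t=1$ and \NP-complete if $t\geq 2$.
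\end{theorem}

\begin{proof}
For $t=1$ we apply the algorithm of Kearney and Corneil~\cite{KC98} to each component of the input. Let $t\geq 2$. A root together with a tree decomposition is a certificate, so the problem is in \NP.

Forest$+kv$ graphs have treewidth at most $k+1$. Hence Theorem~\ref{t-forest} gives \NP-hardness if $r\geq 5$ or $t\geq 3$. In the remaining cases $t=2$ and $r\in\{3,4\}$. The graph $G_J$ can be built from a narrow instance $J$ in polynomial time. By Lemmas~\ref{l-sp-yes} and~\ref{l-sp-no}, it has an $r$-th root of treewidth at most~$2$ if and only if $J$ is a yes-instance. The result now follows from Lemma~\ref{l-coupled}.\qed
\end{proof}

\section{Conclusions}\label{s-con}

For every $r\geq 3$, we determined the complexity of finding $r$-th roots of any fixed treewidth: forests are the only tractable case, unless ${\sf P}=\NP$. Our reductions do not apply to squares.

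Two questions are left by this work. First, the roots that we construct contain large $K_{2,p}$ minors. Can the algorithm of~\cite{GHKLP19} for outerplanar square roots be extended to every fixed $r\geq 3$? Second, Theorem~\ref{t-forest} uses the smallest possible number of extra vertices when $r\geq 5$, but it needs two when $r\in\{3,4\}$. Can cubes and fourth powers of forest$+1v$ graphs be recognized in polynomial time?

\end{document}
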